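\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[A short proof of the Chen--Chen theorem]{The normal closure of a homological genus 0 bounding pair map: a short proof in the sharp range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L.~Chen and W.~Chen proved that, in genus $g\ge6$, the normal closure of a homological genus $0$ bounding pair map equals both the commutator of the Chillingworth subgroup with the mapping class group and the kernel of the Casson--Morita homomorphism. We give a short direct proof from the Humphries generators, Johnson's normal generator of the Torelli group, and two lantern relations. The proof works for all $g\ge4$, and we show that the statement is false for $g=3$.
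\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact oriented surface of genus $g\ge3$ with one boundary component. Let $\M$ be its mapping class group, $\I$ its Torelli group, and $H=H_1(S;\Z)$. The \emph{Chillingworth subgroup} $\Ch$ is the kernel of the Chillingworth homomorphism $e\colon\I\to H$. Let $d\colon\Ch\to\Z$ be the Casson--Morita homomorphism. Let $B_0$ be Kosuge's homological genus $0$ bounding pair map, recalled in Section~\ref{sec:background}, and let $W=\ncl{B_0}$ be its normal closure in $\M$.

\begin{theorem}\label{thm:main}
If $g\ge4$, then $W=[\Ch,\M]=\ker d$.
\end{theorem}

\subsection*{Previous work}
Kosuge \cite[Theorem C]{K} showed that $\ker d$ is normally generated by $B_0$, a genus one separating twist, and $[\mathcal K,\M]$, where $\mathcal K$ is the Johnson kernel. Chen and Chen \cite[Theorem 1.2]{CC} proved Theorem~\ref{thm:main} for $g\ge6$. Theirs is the only earlier proof that we know.

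They obtain $W=[\Ch,\M]$ from the connectivity of a new curve complex, which they deduce from that of the complex of homologous curves and of three auxiliary families of complexes. For $[\Ch,\M]=\ker d$ they use Kosuge's theorem and Johnson's generators for the kernel of the Johnson homomorphism. A possible summand $\Z/2$ then has to be excluded. They do this by comparing five-term exact sequences with the results of Chen, Chen and Lanier \cite{CCL} on congruence Chillingworth subgroups.

\subsection*{What is new}
Our proof uses none of these ingredients, and it gives both equalities at once. The key observation is that, modulo $W$, a genus one bounding pair map depends only on one of its two curves, suitably oriented. This reduces the theorem to a short computation showing that $\Ch/W$ is cyclic.

The cases $g=4,5$ are new, as is the failure for $g=3$ (Proposition~\ref{prop:three}). Since $B_0$ exists only for $g\ge3$, this answers \cite[Question 1.9]{CC} completely. Theorems 1.4 and 1.5 of \cite{CC} also extend to $g\ge4$ (Corollary~\ref{cor}).

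\subsection*{Borrowed techniques}
Lemma~\ref{lem:P} is an instance of Putman's method of checking connectivity on generators \cite{P1}; compare the tethered chains of Hatcher and Vogtmann \cite{HV}. The lantern in Lemma~\ref{lem:central} also appears in \cite[Lemma 2.11]{CC}, and the one in Lemma~\ref{lem:kill} is Johnson's \cite{J1}. Lemma~\ref{lem:cyclic} follows the plan of Johnson's proof that $\I$ is finitely generated \cite{J3}, and it uses a form of the crossed lantern relation \cite{P2}. All of these steps are proved below.

\section{Background}\label{sec:background}

Curves are simple and closed, $T_a$ is the Dehn twist about $a$, and $\bar a$ is the oriented curve $a$ with its orientation reversed. A \emph{genus one bounding pair} is a pair $(a,b)$ of disjoint nonseparating curves that cobound a two-holed torus. Its bounding pair map is $T_aT_b^{-1}$. We use the change of coordinates principle \cite[\S1.3]{FM} freely. Apart from that, the proof of Theorem~\ref{thm:main} uses only the following standard facts.

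\medskip\noindent\textbf{(F1) Generators} (\cite{Hu}; \cite[Proposition 2.10(i)]{LP}).
Let $F$ be a compact connected oriented surface of genus $h\ge2$ with boundary components $\partial_0,\dots,\partial_r$. Then $\Mod(F)$ is generated by the twists about $\partial_1,\dots,\partial_r$ and about the following standard curves:
\begin{itemize}
\item a chain $c_1,\dots,c_{2h}$, in which consecutive curves meet once and other pairs are disjoint;
\item a curve $c_0$ that meets $c_4$ once, meets no other curve, and bounds a pair of pants with $c_1$ and $c_3$;
\item curves $c_1^1,\dots,c_1^r$, each meeting $c_2$ once and no other curve, such that $c_1^{j-1},c_1^j,\partial_j$ bound a pair of pants, where $c_1^0=c_1$.
\end{itemize}
Outside these $r+1$ pairs of pants, the complement of the standard curves is a single annulus adjacent to $\partial_0$. For $F=S$ we call $c_0,\dots,c_{2g}$ the \emph{Humphries curves}.

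\medskip\noindent\textbf{(F2) The Torelli group} \cite{J1}.
For $g\ge3$, the group $\I$ is the normal closure in $\M$ of a genus one bounding pair map.

\medskip\noindent\textbf{(F3) The lantern relation} (\cite{J1}; \cite[\S5.1]{FM}).
Let $b,c$ be curves with geometric intersection number two in a four-holed sphere with boundary $\delta_1,\dots,\delta_4$. The sphere contains a curve $z$, meeting each of $b,c$ twice, such that
\[T_bT_cT_z=T_{\delta_1}T_{\delta_2}T_{\delta_3}T_{\delta_4}.\]
The curves $b,c,z$ realize the three partitions of the $\delta_i$ into pairs.

\medskip\noindent\textbf{(F4) The map $e$} \cite{J2}.
The homomorphism $e$ is $\M$-equivariant and vanishes on separating twists. If $(a,b)$ is a genus one bounding pair whose two-holed torus lies to the right of $a$, then $e(T_aT_b^{-1})=2[a]$. The overall sign is a convention and plays no role.

\medskip\noindent\textbf{(F5) The map $d$} (\cite[Proposition 5.1, Theorem 5.3]{Mo}; see also \cite[Proposition 5.9]{K}).
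The map $d\colon\Ch\to\Z$ is a homomorphism, invariant under conjugation by $\M$. If $z$ bounds a subsurface of genus $k$, then $d(T_z)=4k(k-1)$.

\subsection*{The elements $B_0$ and $H_0$}
Let $a$ be an oriented nonseparating curve. A \emph{handle at $a$} is the union $X$ of a one-holed torus disjoint from $a$ and an embedded arc, the \emph{tether}. The tether joins the boundary of the torus to the right side of $a$ and is otherwise disjoint from the torus and from $a$. Let $a_X$ be the band sum of $a$ and the boundary of the torus along the tether, pushed off $a$. Then $(a,a_X)$ is a genus one bounding pair whose two-holed torus lies to the right of $a$. Every such pair arises in this way.

If $X$ and $Y$ are disjoint handles at $a$, then $a_X$ and $a_Y$ meet twice, and
\[B_0=T_{a_X}T_{a_Y}^{-1}\]
is the homological genus $0$ bounding pair map of \cite{K,CC}. By change of coordinates, all ordered triples $(a,X,Y)$ give conjugate elements. Since $B_0=(T_aT_{a_X}^{-1})^{-1}(T_aT_{a_Y}^{-1})$, (F4) gives $W\le\Ch$.

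Following \cite{CC}, we also put
\[H_0=T_aT_{a'}T_b^{-2},\]
where $a,b,a'$ are disjoint and $(a,b)$, $(b,a')$ are genus one bounding pairs whose two-holed tori lie on opposite sides of $b$. This element is well defined up to conjugacy, and it lies in $\Ch$ by (F4).

\section{Proof of Theorem~\ref{thm:main}}

Assume $g\ge4$. This bound is used directly only in the first two lemmas.

\begin{lemma}\label{lem:easy}
$W=[W,\M]\le[\Ch,\M]\le\ker d$.
\end{lemma}

\begin{proof}
Since $S\setminus a$ has genus at least $3$, there are three disjoint handles $X,Y,Z$ at $a$. In the identity
\[(T_{a_X}T_{a_Y}^{-1})(T_{a_Y}T_{a_Z}^{-1})=(T_{a_X}T_{a_Z}^{-1})\]
each bracket is conjugate to $B_0$. So $B_0^2=B_0$ in $W/[W,\M]$, and hence $W=[W,\M]$. The two inclusions follow from $W\le\Ch$ and (F5).
\end{proof}

It remains to prove that $\ker d\le W$. We will show that $H_0$ generates $\Ch/W$.

\subsection*{Working modulo $W$}

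\begin{lemma}\label{lem:P}
The image of $T_{a_X}$ in $\M/W$ does not depend on the handle $X$ at $a$.
\end{lemma}

\begin{proof}
Cut $S$ along $a$ to get a surface $F$ of genus $h=g-1\ge3$, and let $\partial_0$ be the right side of $a$. The group $\Mod(F)$ acts transitively on the curves $a_X$. So it suffices to find one $X$ such that $T_{a_X}$ commutes modulo $W$ with each generator of $\Mod(F)$ in (F1).

Take thin regular neighborhoods of $c_{2h-1}\cup c_{2h}$ and of $c_1\cup c_2$. These are disjoint one-holed tori. Neither $c_{2h}$ nor $c_2$ is contained in the union of the pairs of pants in (F1), so both tori meet the annulus adjacent to $\partial_0$. Tether them to $\partial_0$ by disjoint arcs in that annulus, and call the resulting handles $X$ and $Y$, respectively.

The only generating curve that meets $a_X$ is $c_{2h-2}$. This curve misses $a_Y$, because $2h-2\ge4$. Its twist therefore commutes with $T_{a_Y}$, which equals $T_{a_X}$ modulo $W$.
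\end{proof}

For each oriented nonseparating curve $a$ we can now define
\[P(a)=T_aT_{a_X}^{-1}\in\I/W,\]
using any handle $X$ at $a$. It follows that
\begin{equation}\label{eq:equiv}
fP(a)f^{-1}=P(f(a))\qquad\text{for all }f\in\M.
\end{equation}

\begin{lemma}\label{lem:central}
The image of $H_0$ is central in $\M/W$. In this group
\begin{equation}\label{eq:H0}
H_0=\bigl(P(b)P(\bar b)\bigr)^{-1}=T_zT_x^{-1}T_y^{-1}
\end{equation}
whenever $b$ is an oriented nonseparating curve, $z$ bounds a genus two subsurface, and $x,y$ bound disjoint one-holed tori in that subsurface.
\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq:H0} for one choice of curves and to prove centrality. The general case then follows by conjugating each equality with $H_0$ separately.

Let $X,Y$ be disjoint handles at a curve $a$, let $x,y$ be the boundaries of their tori, and put $b=a_X$ and $c=a_Y$. Let $a'$ be the band sum of $a$ with both $x$ and $y$ along the tethers. Then $a,a',x,y$ bound a four-holed sphere containing $b$ and $c$. By (F3),
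\[T_bT_cT_z=T_aT_{a'}T_xT_y,\]
where $z$ separates $x,y$ from $a,a'$. Since $T_c=T_b$ modulo $W$, this gives
\[T_zT_x^{-1}T_y^{-1}=T_aT_{a'}T_b^{-2}\qquad\text{in }\M/W.\]
The pairs $(a,b)$ and $(b,a')$ are genus one bounding pairs on opposite sides of $b$. So the right side is $H_0$, and it also equals $(P(b)P(\bar b))^{-1}$. This proves \eqref{eq:H0} for these curves.

In the pair of pants bounded by $a,a',z$, join $a$ to $a'$ by an arc that crosses $b$ once. Close this arc up outside the genus two subsurface between $a$ and $a'$; this is possible because $a$ is nonseparating. We get a curve $s$ that meets $b$ once and misses $x,y,z$.

Choose Humphries curves with $c_1=b$ and $c_2=s$. The generator $T_s$ commutes with $T_zT_x^{-1}T_y^{-1}$. Every other generator fixes the oriented curve $b$, so it commutes with $P(b)P(\bar b)$ by \eqref{eq:equiv}. Hence $H_0$ is central in $\M/W$.
\end{proof}

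\subsection*{Working modulo $W$ and $H_0$}
By Lemma~\ref{lem:central}, the subgroup $N=\langle H_0\rangle W$ of $\Ch$ is normal in $\M$. \emph{In this subsection all equations are in $\M/N$.} By \eqref{eq:H0},
\begin{equation}\label{eq:reverse}
P(\bar a)=P(a)^{-1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:slide}
P(a)=P(b)\quad\text{if $(a,b)$ is a genus one bounding pair with $[a]=[b]$.}
\end{equation}
Indeed, by symmetry we may assume that the two-holed torus lies to the right of $a$, and hence to the right of $\bar b$. Then $P(a)=T_aT_b^{-1}=P(\bar b)^{-1}=P(b)$.

Fix Humphries curves $c_0,\dots,c_{2g}$, and let $\Pi$ be the pair of pants bounded by $c_0,c_1,c_3$. Orient these three curves so that $\Pi$ lies to their right, and orient the others arbitrarily.

\begin{lemma}\label{lem:cyclic}
The group $\I/N$ is abelian, and $\Ch/N$ is generated by $t=P(c_0)P(c_1)P(c_3)$.
\end{lemma}

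\begin{proof}
Let $A$ be the subgroup of $\I/N$ generated by the $P(c_i)$. We claim that $A$ is abelian and normal in $\M/N$. Let $a$ and $s$ be distinct Humphries curves. By \eqref{eq:equiv}, $T_s$ commutes with $P(s)$. The complement of $a\cup s$ is connected and has positive genus, so there is a handle $X$ at $a$ that misses $s$. Represent $P(a)$ by the mapping class $p=T_aT_{a_X}^{-1}$.

If $a$ and $s$ are disjoint, then $T_s$ fixes $a$ and $p$ fixes $s$. By \eqref{eq:equiv}, $P(a)$ commutes with both $T_s$ and $P(s)$.

Otherwise $s$ crosses the two-holed torus between $a$ and $a_X$ in a single arc. Cutting along this arc gives a rectangle with a one-holed torus inserted in its interior. The map $p$ replaces the arc, which is one side of the rectangle, by the path along the other three sides. So $p(s)$ is a band sum of $s$ with the boundary of the one-holed torus, and $(s,p(s))$ is a genus one bounding pair. Also $[p(s)]=[s]$, since $p\in\I$. Now \eqref{eq:equiv}, \eqref{eq:reverse} and \eqref{eq:slide} give
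\begin{align*}
P(a)P(s)P(a)^{-1}&=P(p(s))=P(s),\\
T_sP(a)T_s^{-1}&=T_sT_{p(s)}^{-1}\,P(a)=P(s)^{\pm1}P(a).
\end{align*}
It follows that $T_s^{-1}P(a)T_s=P(s)^{\mp1}P(a)$ as well. By (F1), this proves the claim.

By (F2) we get $A=\I/N$. This abelian group is generated by $t$ and $P(c_1),\dots,P(c_{2g})$. By (F4), $e(t)=2([c_0]+[c_1]+[c_3])=0$, while the classes $e(P(c_i))=2[c_i]$ for $1\le i\le 2g$ are linearly independent. So the kernel of $e$ on $\I/N$ is generated by $t$.
\end{proof}

\begin{lemma}\label{lem:kill}
We have $t=1$. Hence $\Ch=\langle H_0\rangle W$.
\end{lemma}

\begin{proof}
Write $u,v,w$ for $c_0,c_1,c_3$. A regular neighborhood $\Sigma$ of $\Pi\cup c_2\cup c_4$ has genus two and one boundary curve $z$. The complement of $\Pi$ in $\Sigma$ is a four-holed sphere with boundary $u,v,w,z$. By (F3),
\[T_{u'}T_{v'}T_{w'}=T_uT_vT_wT_z,\]
where $u'$ separates $u,z$ from $v,w$, and similarly for $v'$ and $w'$. Let $\Pi'$ be the pair of pants in this sphere bounded by $u',v,w$. Then $\Pi\cup\Pi'$ is a two-holed torus with boundary $u\cup u'$, lying to the right of $u$. So $P(u)=T_uT_{u'}^{-1}$, and likewise for $v$ and $w$. As $\I/N$ is abelian, the lantern relation becomes
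\begin{equation}\label{eq:Tz}
T_z^{-1}=P(u)P(v)P(w)=t.
\end{equation}

The complement of $\Pi'$ in $\Sigma$ is also a four-holed sphere, so the same computation applies with $\Pi'$ in place of $\Pi$. Orient $u'$ so that $[u']=[u]$. Then $\Pi'$ lies to the right of $\bar u',\bar v,\bar w$, and \eqref{eq:reverse} and \eqref{eq:slide} give
\[T_z^{-1}=P(\bar u')P(\bar v)P(\bar w)=t^{-1}.\]
Hence $t^2=1$. So the normal subgroup $\Ch/N$ of $\M/N$ has order at most two, and is therefore central.

Let $x,y$ bound disjoint one-holed tori in $\Sigma$. The twists $T_x$ and $T_y$ lie in $\Ch$ and are conjugate in $\M$, so they have the same image in $\Ch/N$. By \eqref{eq:H0},
\[T_z=T_xT_y=T_x^2=1.\]
Now \eqref{eq:Tz} gives $t=1$.
\end{proof}

\subsection*{Conclusion}
By Lemma~\ref{lem:easy}, $d$ vanishes on $W$. So \eqref{eq:H0} and (F5) give $d(H_0)=8$. By Lemma~\ref{lem:kill}, every $f\in\Ch$ lies in $H_0^kW$ for some integer $k$, and then $d(f)=8k$. Thus $\ker d\le W$. Together with Lemma~\ref{lem:easy}, this gives
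\[W\le[\Ch,\M]\le\ker d\le W,\]
which proves Theorem~\ref{thm:main}.\qed

\section{Consequences and sharpness}

For $g\ge6$, the following statements are Theorems 1.4 and 1.5 of \cite{CC}.

\begin{corollary}\label{cor}
Let $g\ge4$. Then $\Ch=\ncl{H_0}$. Moreover $H_1(W;\Z)_\M=0$, and $d/8$ induces an isomorphism $H_1(\Ch;\Z)_\M\cong\Z$. Consequently $H^1(W;R)^\M=0$ and $H^1(\Ch;R)^\M\cong R$ for every abelian group $R$ with trivial action.
\end{corollary}

\begin{proof}
Choose pairwise disjoint handles $X,Y$ at a curve $b$ and $Z$ at $\bar b$. The elements $f=T_{b_X}T_{\bar b_Z}T_b^{-2}$ and $f'=T_{b_Y}T_{\bar b_Z}T_b^{-2}$ are conjugate to $H_0$, and $f(f')^{-1}=T_{b_X}T_{b_Y}^{-1}$ is conjugate to $B_0$. So $W\le\ncl{H_0}$, and Lemma~\ref{lem:kill} gives $\Ch=\ncl{H_0}$.

For a normal subgroup $G$ of $\M$ we have $H_1(G;\Z)_\M=G/[G,\M]$ and $H^1(G;R)^\M=\mathrm{Hom}(G/[G,\M],R)$. The other claims therefore follow from Lemma~\ref{lem:easy}, Theorem~\ref{thm:main}, and the equality $d(\Ch)=8\Z$ obtained above.
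\end{proof}

\begin{proposition}\label{prop:three}
If $g=3$, then $\ncl{B_0,H_0}$ does not contain $[\Ch,\M]$. In particular, $W$ equals neither $[\Ch,\M]$ nor $\ker d$, and $\ncl{H_0}\ne\Ch$.
\end{proposition}

\begin{proof}
We use the Johnson homomorphism $\tau\colon\I\to\Lambda^3H$ and the following facts from \cite{J2}. It is surjective and $\M$-equivariant. Up to overall signs, $e=C\circ\tau$, where
\[C(\alpha\wedge\beta\wedge\gamma)=2\bigl((\alpha\cdot\beta)\gamma+(\beta\cdot\gamma)\alpha+(\gamma\cdot\alpha)\beta\bigr),\]
and $\tau(T_aT_{a_X}^{-1})=\omega_X\wedge[a]$, where $\omega_X$ is the wedge of a symplectic basis of $H_1(X;\Z)$.

Let $\alpha_i,\beta_i$ for $1\le i\le3$ be a symplectic basis of $H$, and put $\omega=\sum_i\alpha_i\wedge\beta_i$. In the configuration of the proof of Lemma~\ref{lem:central}, both $\tau(B_0)$ and $\tau(H_0)$ equal $\pm(\omega_X-\omega_Y)\wedge[a]$. Since $g=3$, the orthogonal complement of $H_1(X;\Z)\oplus H_1(Y;\Z)$ has rank two, and it contains $[a]$. Hence $(\omega_X+\omega_Y)\wedge[a]=\omega\wedge[a]$. So $\tau$ maps $\ncl{B_0,H_0}$ into the $\M$-invariant subgroup
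\[V=\omega\wedge H+2\Lambda^3H.\]

Choose $f\in\I$ with $\tau(f)=\beta_1\wedge\alpha_2\wedge\alpha_3$. Then $f\in\Ch$. If $T$ is the twist about a curve of class $\alpha_1$, then
\[\tau(TfT^{-1}f^{-1})=\pm\,\alpha_1\wedge\alpha_2\wedge\alpha_3.\]
This is not in $V$, because every element of $V$ has an even coefficient on $\alpha_1\wedge\alpha_2\wedge\alpha_3$. The last assertions follow since $[\Ch,\M]\le\ker d\le\Ch$ by (F5).
\end{proof}

\end{document}
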